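\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vr}{V_{\varrho}}
\newcommand{\Vro}{V_{\varrho_0}}
\newcommand{\Gc}{\overline{\Gamma}\setminus\{0\}}

\title{Homogeneous approximations of parabolic invariant manifolds.\\
A short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baldom\'a, Fontich and Mart\'{\i}n approximate the stable manifold of a
parabolic fixed point by sums of homogeneous functions. We give a short
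proof of their theorem. One Gronwall estimate for complex orbits, followed
by Cauchy's inequalities, solves the cohomological equations in the
analytic, smooth and finitely differentiable cases together. In the first
two cases we obtain all the original conclusions, to every order. In the
third case the original statement is false, as a polynomial example shows.
There we prove it with a loss of one derivative per order, and we recover
the original regularity, to every order, if homogeneity is not required.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a map of $\RR^n\times\RR^m$ which fixes the origin and is tangent
to the identity there. In the parametrization method~\cite{CFL}, an
invariant manifold tangent to $\RR^n\times\{0\}$ is described by an
immersion $K$ and a map $R$ with $F\circ K=K\circ R$, and the first task is
to achieve
\begin{equation}\label{approx}
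F\circ K(x)-K\circ R(x)=o(\|x\|^{\ell})
\end{equation}
for a given $\ell$. Polynomials suffice when $n=1$~\cite{BFLM}, but in
general they do not when $n\ge2$. The main result of Baldom\'a, Fontich and
Mart\'{\i}n~\cite[Theorem~2.2]{BFM2} provides $K$ and $R$ as sums of
homogeneous functions. It is used in~\cite{BFM1} to obtain true invariant
manifolds. For earlier constructions, based on the graph transform,
see~\cite{McG,BF}.

The difficult part of~\cite{BFM2} is the regularity of the solutions of the
cohomological equation $Dh\,P-Qh=w$. There, analyticity comes from an
invariant complex cone. The first derivative is obtained by an integration
by parts, and the higher ones by an induction over linear systems of growing
dimension. The later extensions to tori~\cite{BFM3} and to Banach
spaces~\cite{BMS} consider only the analytic case. The first quotes this
result and the second follows the same strategy.

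We replace these arguments by one estimate, Lemma~\ref{tube}. Suppose that
the flow of $P$ has reduced the norm of a point $x$ from $1$ to $\mu$. Then
the complex orbits starting within distance about $\mu^{\sigma}$ of $x$ have
stayed close to the orbit of $x$, for an explicit $\sigma\ge0$. By Cauchy's
inequalities, each derivative costs a factor of about $\mu^{-\sigma}$, and
the integral defining $h$ can be differentiated directly. In the analytic
case the complex ball does not shrink, and $h$ is holomorphic on it.

Theorem~2.2 of~\cite{BFM2} cannot be proved exactly as printed, because it
is false in two respects. In the finitely differentiable case it claims a
regularity $\CC^{r_*}$ independent of $\ell$. However, the equation for the
term $K^3$ of degree three contains the derivative of $K^2$, and the
induction in~\cite[Section~4.4]{BFM2} does not account for this loss. We
give an example where no choice of $K$ and $R$ avoids it. The second point
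is minor: an invertibility hypothesis has to hold on a closed cone.
Theorem~\ref{main} is the original theorem with these two corrections.
Theorem~\ref{allorders} shows that the claims on existence and regularity
are true for every $\ell$ once homogeneity is given up.

The order by order scheme and the integral formula for $h$ are taken
from~\cite{BFM2}, but we use no result of that paper. Our differential
inequalities are the usual ones for the logarithmic norms of
Dahlquist~\cite{Dah} and Lozinski\u{\i}. Deducing finite differentiability
from holomorphic bounds on shrinking domains is a classical idea, due to
Bernstein and familiar in KAM theory~\cite{Zeh}. The proof of
Theorem~\ref{allorders} is a graph transform on a $\CC^k$-bounded set, as
in~\cite{Lan}. Schauder's theorem was used for parabolic manifolds
in~\cite{LRSV}.

Section~\ref{sec:results} contains the hypotheses and the statements.
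Section~\ref{sec:coh} solves the cohomological equation, and
Section~\ref{sec:proofs} deduces the theorems. The two counterexamples are
in Section~\ref{sec:examples}. The proof of Theorem~\ref{main} consists of
Sections~\ref{sec:coh}, \ref{sec:error} and~\ref{sec:solve}.

\section{Main results}\label{sec:results}

\subsection{Set up and hypotheses}

On a neighborhood $U$ of the origin of $\RR^n\times\RR^m$, let
\begin{equation}\label{defF}
F(x,y)=\bigl(x+p(x,y)+f(x,y),\ y+q(x,y)+g(x,y)\bigr).
\end{equation}
Here $p,q$ are homogeneous polynomials of degrees $N,M\ge2$, while
$f=O(\|(x,y)\|^{N+1})$ and $g=O(\|(x,y)\|^{M+1})$. We put $P(x)=p(x,0)$ and
$L=\min\{M,N\}$. Subscripts $x,y$ denote components.

Let $V\subset\RR^n$ be open, with $0\in\partial V$ and $\lambda V\subset V$
for $0<\lambda\le1$. Fix norms on $\RR^n$ and $\RR^m$, and set
\[
\Vr=\{x\in V:\|x\|<\varrho\},\qquad
\Gamma=\bigcup_{\lambda>0}\lambda V,\qquad
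S=\{x\in\Gamma:\|x\|=1\}.
\]
Given $\varrho_0>0$, let $a_p,b_p,A_p,B_p,B_q$ be the best constants such
that, on $\Vro$,
\begin{equation}\label{constants}
\begin{gathered}
\|x+P(x)\|\le\|x\|-a_p\|x\|^N,\qquad \|P(x)\|\le b_p\|x\|^N,\\
\|\Id+DP(x)\|\le1-A_p\|x\|^{N-1},\qquad
\|\Id-DP(x)\|\le1+B_p\|x\|^{N-1},\\
\|\Id-D_yq(x,0)\|\le1-B_q\|x\|^{M-1}.
\end{gathered}
\end{equation}
Let $c_p=a_p$ if $B_q\le0$ and $c_p=b_p$ otherwise. Let $d_p=a_p$ if
$A_p\le0$ and $d_p=b_p$ otherwise. We abbreviate
\[
\alpha=\frac{A_p}{d_p},\qquad \sigma=\max\{0,1-\alpha\},\qquad
\beta_q=\begin{cases}B_q/c_p,&M=N,\\0,&M>N.\end{cases}
\]
The hypotheses are the following.
\begin{enumerate}
\item[H1] $a_p>0$.
\item[H2] $q(x,0)=0$. If $M\ge N$, then $2+\beta_q>\sigma$. If $M<N$, then
$D_yq(x,0)$ is invertible on $\Gc$.
\item[H3] For some $a_V>0$,
$\operatorname{dist}(x+P(x),\Vro^{\,c})\ge a_V\|x\|^N$ on $\Vro$.
\end{enumerate}
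These are the hypotheses of~\cite{BFM2}, regrouped, with one exception. For
$M<N$, invertibility is asked there on $\overline{\Vro}\setminus\{0\}$. The
two conditions agree if $V$ coincides with a cone near the origin. For
general $V$ the weaker one is insufficient (Section~\ref{ex2}).

We distinguish three cases:
\begin{enumerate}
\item[(1)] $A_p>d_p$ or $M<N$;
\item[(2)] $A_p=d_p$ and $M\ge N$;
\item[(3)] $A_p<d_p$ and $M\ge N$.
\end{enumerate}
In case (3), let $r_*\ge1$ be the largest integer with
$r_*\sigma<2+\beta_q$. Reading $r_*\sigma$ as $0$ when $\sigma=0$, put
\[
\ell_*=N-1+\Bigl\lfloor\frac{B_p}{a_p}+r_*\sigma\Bigr\rfloor
\quad\text{if }M\ge N,\qquad \ell_*=\ell\quad\text{if }M<N.
\]

A function $h$ on $\Gamma$ is homogeneous of degree $j$ if
$h(\lambda x)=\lambda^jh(x)$ whenever $\lambda\in\RR$ and
$x,\lambda x\in\Gamma$. We say that it has \emph{class $k$},
$0\le k\le\infty$, if it is $\CC^k$ and its derivatives of order at most $k$
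extend continuously to $\Gc$. In particular $D^ih(x)=O(\|x\|^{j-i})$ for
$i\le k$. It has \emph{class $\omega$} if it has class $\infty$ and is real
analytic on $\Gamma$. We write $\HH^j_k$ for the homogeneous functions of
degree $j$ and class $k$.

\subsection{Approximate solutions of the invariance equation}

For $j\ge2$, let $k_j=\omega$ in case (1), $k_j=\infty$ in case (2) and
$k_j=r_*+2-j$ in case (3).

\begin{theorem}\label{main}
Let $F\in\CC^r$ be as in~\eqref{defF} and satisfy H1--H3. Let
$N\le\ell\le r$ and, in case~(3), let $\ell\le N+r_*$. Then
\eqref{approx} holds for some $0<\varrho\le\varrho_0$ and some maps
$K:\Vr\to U$, $R:\Vr\to\Vr$ of the form
\begin{equation}\label{form}
K_x=x+\sum_{j=2}^{\ell-N+1}K_x^j,\qquad
K_y=\sum_{j=2}^{\ell-L+1}K_y^j,\qquad
R=x+P+\sum_{l=N+1}^{\min\{\ell,\ell_*\}}R^l,
\end{equation}
with $K^j\in\HH^j_{k_j}$ and $R^{j+N-1}\in\HH^{j+N-1}_{k_j}$. The terms
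$K_x^j$ with $j\le\ell_*-N+1$ can be prescribed freely, for instance as
zero, provided that $K_x^j$ and $DK_x^j\,P$ have class $k_j$.

In particular, $K$ and $R$ extend to $V$, and $DK(x)\to(\Id,0)^\top$,
$DR(x)\to\Id$ as $x\to0$. They are analytic in a complex neighborhood of $V$
in case~(1), and $\CC^\infty$ on $V$ in case~(2). In case~(3) they are
$\CC^{r_*+N+1-\ell}$ on $V$.
\end{theorem}

\begin{remark}
The class of the free terms is left implicit in~\cite{BFM2}. Our two
conditions are forced by the conclusion, since $K_x^j$ is a term of $K$ and
$DK_x^j\,P$ enters $R^{j+N-1}$ through~\eqref{eqx}. In cases (1) and (2) the
second condition follows from the first.
\end{remark}

In case (3), \cite{BFM2} asserts~\eqref{form} with $K,R\in\CC^{r_*}$ for all
$\ell\le r$. Theorem~\ref{main} confirms this for $\ell\le N+1$. In
Section~\ref{ex1} we have $r_*=1$ and there is no $\CC^1$ solution of this
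form for any $\ell>N+r_*$. Hence neither the bound on $\ell$ nor the loss of
derivatives can be omitted. For arbitrary $\ell$ the following is true.

\begin{theorem}\label{allorders}
Let $F\in\CC^r$ be as in~\eqref{defF} and satisfy H1--H3, in case~(3). For
every $N\le\ell\le r$, \eqref{approx} holds for some
$0<\varrho\le\varrho_0$ and some $\CC^{r_*}$ maps $K:\Vr\to U$,
$R:\Vr\to\Vr$ such that, for $0\le i\le r_*$,
\[
D^i\bigl(K-(x,0)\bigr)=O(\|x\|^{2-i}),\qquad
D^i(R-x-P)=O(\|x\|^{N+1-i}).
\]
\end{theorem}

These are the properties that the a posteriori theorem of~\cite{BFM1}
requires of an approximate solution.

\section{The cohomological equation}\label{sec:coh}

In this section we assume H1 and H3. Let $Q$ be a square matrix of
homogeneous polynomials of degree $N-1$, with
\begin{equation}\label{defB}
\|\Id-Q(x)\|\le1-B\|x\|^{N-1}\qquad\text{on }\Vro.
\end{equation}
Put $\beta=B/a_p$ if $B\le0$ and $\beta=B/b_p$ otherwise. Let $\varphi_t$ be
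the flow of $\dot x=P(x)$, and let $W_t(x)$ solve
$\dot W=-WQ(\varphi_t(x))$, $W_0=\Id$. Uniqueness of solutions gives
\begin{equation}\label{scaling}
\begin{gathered}
\varphi_t(\lambda x)=\lambda\varphi_{\lambda^{N-1}t}(x),\qquad
W_t(\lambda x)=W_{\lambda^{N-1}t}(x),\\
W_{t+s}(x)=W_t(x)W_s(\varphi_t(x)).
\end{gathered}
\end{equation}

\begin{theorem}\label{coh}
Let $w\in\HH^{j+N-1}_k$, with $1\le k<\infty$ and $j+\beta>k\sigma$. Then
\[
h(x)=-\int_0^\infty G_t(x)\,dt,\qquad G_t(x)=W_t(x)\,w(\varphi_t(x)),
\]
belongs to $\HH^j_k$ and solves $Dh\,P-Qh=w$. If $j+\beta>0$, the same holds
for $k=\infty$ when $\alpha\ge1$, and for $k=\omega$ when $\alpha>1$.
\end{theorem}

The proof is in Section~\ref{sec:cohproof}. The letter $C$ denotes constants
which may change from line to line.

\subsection{Preliminary facts}

\begin{lemma}\label{cone}
A $\CC^1$ curve $\gamma:[0,T]\to\RR^n$ with $\gamma(0)\in\Gamma$ and
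$\|\dot\gamma-P(\gamma)\|<a_V\|\gamma\|^N$ stays in $\Gamma$.
\end{lemma}

\begin{proof}
It suffices to consider the endpoint. For a large integer $\nu$ put
$\tau=T/\nu$, $\lambda=\tau^{1/(N-1)}$ and $x_i=\lambda\gamma(i\tau)$. Then
$x_0\in\Vro$ and, for $0\le i<\nu$,
\[
\|x_{i+1}-x_i-P(x_i)\|
=\lambda^N\Bigl\|\frac{\gamma(i\tau+\tau)-\gamma(i\tau)}{\tau}
-P(\gamma(i\tau))\Bigr\|<a_V\|x_i\|^N.
\]
By H3 all the $x_i$ lie in $\Vro$. Hence $\gamma(T)\in\Gamma$.
\end{proof}

In particular, forward orbits do not leave $\Gamma$. For $x\in\Gamma$ and
small $\tau>0$ we may evaluate \eqref{constants} and~\eqref{defB} at
$\tau^{1/(N-1)}x$, which gives
\begin{equation}\label{lognorm}
\begin{gathered}
\|x+\tau P(x)\|\le\|x\|-\tau a_p\|x\|^N,\\
\|\Id+\tau DP(x)\|\le1-\tau A_p\|x\|^{N-1},\qquad
\|\Id-\tau Q(x)\|\le1-\tau B\|x\|^{N-1}.
\end{gathered}
\end{equation}
The norm of a $\CC^1$ curve is locally Lipschitz and has a right derivative,
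which we denote by a prime. Given $x\in S$, we write
$\mu(t)=\|\varphi_t(x)\|$. Then
\begin{equation}\label{mu}
-b_p\mu^{N-1}\le\mu'/\mu\le-a_p\mu^{N-1}.
\end{equation}
So the orbit exists for all $t\ge0$, $\mu$ decreases, and
$\mu(t)^{N-1}\le(1+(N-1)a_pt)^{-1}$. By continuity, orbits starting in $\Gc$
also exist for all $t\ge0$ and remain in that set. Using one side
of~\eqref{mu} or the other, according to the signs of $A_p$ and $B$, we get
\begin{equation}\label{exponents}
-A_p\mu^{N-1}\le\alpha\,\mu'/\mu,\qquad -B\mu^{N-1}\le\beta\,\mu'/\mu.
\end{equation}

The next fact is needed only for analyticity.

\begin{lemma}\label{compact}
For $x\in S$, the set $\{\varphi_t(x)/\mu(t):t\ge0\}$ is relatively compact
in $\Gamma$.
\end{lemma}

\begin{proof}
Lemma~\ref{cone} applies to $s\mapsto\varphi_s(u)+se$ on $[0,1]$, for all
$u\in S$ and all $e$ in a small ball independent of $u$. Hence
$\varphi_1(S)$ is relatively compact in $\Gamma$. By~\eqref{scaling}, at
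time $t+\mu(t)^{1-N}$ the orbit of $x$ lies in $\mu(t)\varphi_1(S)$, and
these times cover $[1,\infty)$.
\end{proof}

\subsection{Properties of the complex flow}

Since $P$ and $Q$ are polynomials, $\varphi_t(z)$ and $W_t(z)$ are
holomorphic in $z\in\C^n$ wherever they are defined. We measure complex
vectors by $\max\{\|\operatorname{Re}z\|,\|\operatorname{Im}z\|\}$, so that
real matrices keep their operator norms.

\begin{lemma}\label{tube}
Let $\eta>0$ and $\sigma_\eta=\max\{0,1-\alpha+\eta\}$. For every
sufficiently small $\eps>0$ the following holds. If $x\in S$, $t\ge0$ and
$\|z-x\|<\eps\mu(t)^{\sigma_\eta}$, then the orbit of $z$ exists on $[0,t]$,
and
\[
\|\varphi_t(z)-\varphi_t(x)\|<\eps\mu(t),\qquad
\|W_t(z)\|\le\mu(t)^{\beta-\eta}.
\]
\end{lemma}

\begin{proof}
Let $\xi(s)=\varphi_s(z)-\varphi_s(x)$ and $W=W_s(z)$. As long as
$\|\xi\|\le\eps\mu$, we have
\[
\dot\xi=DP(\varphi_s(x))\xi+O(\eps\mu^{N-1}\|\xi\|),\qquad
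\dot W=-W\bigl(Q(\varphi_s(x))+O(\eps\mu^{N-1})\bigr),
\]
with constants depending only on $P$, $Q$ and the norms. By
\eqref{lognorm}--\eqref{exponents}, if $C\eps\le a_p\eta$,
\begin{align*}
\|\xi\|'&\le(-A_p+C\eps)\mu^{N-1}\|\xi\|
\le(\alpha-\eta)(\mu'/\mu)\|\xi\|,\\
\|W\|'&\le(-B+C\eps)\mu^{N-1}\|W\|\le(\beta-\eta)(\mu'/\mu)\|W\|.
\end{align*}
Integration gives $\|W_s(z)\|\le\mu(s)^{\beta-\eta}$ and, for $s\le t$,
\[
\|\xi(s)\|<\eps\mu(t)^{\sigma_\eta}\mu(s)^{\alpha-\eta}
\le\eps\mu(s)^{\sigma_\eta+\alpha-\eta}\le\eps\mu(s).
\]
Thus $\|\xi\|$ cannot reach $\eps\mu$ on $[0,t]$, and both bounds hold up to
time $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{coh}}\label{sec:cohproof}

Let $k$ be finite, and choose $\eta$ so small that
$\kappa=j+\beta-\eta-k\sigma_\eta>0$. Let $x\in S$, $\mu=\mu(t)$ and
$i\le k$. Cauchy's inequalities on the ball of Lemma~\ref{tube}, and the
homogeneity of $w$, give
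\begin{gather*}
\|D^i\varphi_t(x)\|\le C\mu^{1-i\sigma_\eta},\qquad
\|D^iW_t(x)\|\le C\mu^{\beta-\eta-i\sigma_\eta},\\
\|(D^iw)(\varphi_t(x))\|\le C\mu^{j+N-1-i}.
\end{gather*}
By the chain rule, $D^i(w\circ\varphi_t)$ is a sum of terms
$(D^sw)(\varphi_t)[D^{i_1}\varphi_t,\dots,D^{i_s}\varphi_t]$ with
$i_1+\dots+i_s=i$. Each of them is $O(\mu^{j+N-1-i\sigma_\eta})$. By
Leibniz's rule,
\begin{equation}\label{majorant}
\|D^iG_t(x)\|\le C\mu^{N-1+\kappa}\le C(1+t)^{-1-\kappa/(N-1)},
\qquad x\in S.
\end{equation}

If $x,\lambda x\in\Gamma$, then \eqref{scaling} gives
$G_t(\lambda x)=\lambda^{j+N-1}G_{\lambda^{N-1}t}(x)$. Here
$\lambda^{N-1}>0$ even when $\lambda<0$, because the norm decreases along
both orbits. Consequently $h$ is homogeneous of degree $j$, and the
integrable bound~\eqref{majorant} holds uniformly on the intersection of
$\Gamma$ with each annulus. Every $D^iG_t$ extends continuously to $\Gc$, so
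dominated convergence yields $h\in\HH^j_k$. Moreover, by~\eqref{scaling},
\[
W_t(x)h(\varphi_t(x))=-\int_t^\infty G_s(x)\,ds,
\]
and the derivative of this identity at $t=0$ is $Dh\,P-Qh=w$.

If $\alpha\ge1$, then $\sigma=0$ and the argument applies to every finite
$k$.

Finally, let $\alpha>1$ and $k=\omega$. Take $\eta$ so small that
$\sigma_\eta=0$ and $\kappa=j+\beta-\eta>0$, and fix $x\in S$. By
Lemma~\ref{compact}, for small $\eps$ the holomorphic extension of $w$ is
defined and bounded on the $\eps$-neighborhood of
$\{\varphi_t(x)/\mu(t):t\ge0\}$. By Lemma~\ref{tube},
\[
G_t(z)=\mu^{j+N-1}\,W_t(z)\,w(\varphi_t(z)/\mu)
\]
is holomorphic and bounded by $C\mu^{N-1+\kappa}$ on the ball
$\|z-x\|<\eps$, which does not depend on $t$. Hence $h$ is holomorphic on
this ball. By homogeneity it is analytic on $\Gamma$. \qed

\section{Proof of Theorems~\ref{main} and~\ref{allorders}}\label{sec:proofs}

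Replacing $f$ and $g$ by their Taylor polynomials of degree $\ell$ changes
$F\circ K$ by $o(\|x\|^\ell)$. So we assume that $F$ is a polynomial.

Suppose that $R(x)=x+P(x)+O(\|x\|^{N+1})$, that $\varrho$ is small and that
$x\in\Vr$. Then $R(x)$ belongs to the open ball $\mathcal B(x)$ of center
$x+P(x)$ and radius $\min\{a_p,a_V\}\|x\|^N$. By H1 and H3,
$\mathcal B(x)\subset\Vr$, so $R(\Vr)\subset\Vr$. Also, the segment
$s\mapsto x+s(R(x)-x)$, $0\le s\le1$, lies in $\Gamma$ by Lemma~\ref{cone}.
We may therefore use Taylor's formula on this segment and on
$\mathcal B(x)$.

\subsection{The induction procedure: the error term}\label{sec:error}

For $1\le j\le\ell-L+1$ we construct
\[
K=(x,0)+\sum_{i=2}^jK^i,\qquad R=x+P+\sum_{i=2}^jR^{i+N-1},
\]
where superscripts are degrees of homogeneity. We require that $K^i$,
$DK^i\,P$ and $R^{i+N-1}$ have class $k_i$, and that
$E=F\circ K-K\circ R$ satisfies
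\begin{equation}\label{induction}
E_x=o(\|x\|^{j+N-1}),\qquad E_y=o(\|x\|^{j+L-1}).
\end{equation}
In case (3), the assumption $\ell\le N+r_*$ ensures that $k_j\ge1$. For
$j=1$ we have $E=(f(x,0),g(x,0))$, and \eqref{induction} holds. Now let
$j\ge2$, and let $K,R,E$ be those of step $j-1$.

\begin{lemma}\label{error}
There are $e_x\in\HH^{j+N-1}_{k_j}$ and $e_y\in\HH^{j+L-1}_{k_j}$ such that
$E_x=e_x+o(\|x\|^{j+N-1})$ and $E_y=e_y+o(\|x\|^{j+L-1})$.
\end{lemma}

\begin{proof}
It suffices to show that, up to $o(\|x\|^{j+N-1})$, $E$ is a finite sum of
homogeneous functions of class $k_j$. Indeed, the terms of too low degree
then vanish, by step $j-1$. Since $F\circ K$ and $R$ are such sums, only the
functions $K^i\circ R$ with $2\le i<j$ need attention.

Put $s=j-i+1$. In case (3), $k_i=k_j+s-1\ge s$. In all cases $D^sK^i$ is
homogeneous and uniformly continuous on annuli. Therefore
\[
K^i(R(x))=\sum_{\nu=0}^{s}\frac1{\nu!}D^\nu K^i(x)[R(x)-x]^\nu
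+o(\|x\|^{i+s(N-1)}),
\]
and $i+s(N-1)\ge j+N-1$. The terms with $\nu<s$ are sums of homogeneous
functions of class $k_j$. For $\nu=s$, only $D^sK^i[P]^s$ can have degree at
most $j+N-1$. By Leibniz's rule, it differs from $D^{s-1}(DK^i\,P)[P]^{s-1}$
by terms with at most $s-1$ derivatives of $K^i$. As $DK^i\,P$ has class
$k_i$, this term has class $k_j$ too.
\end{proof}

\subsection{Resolution of the linear equations}\label{sec:solve}

Add terms $K^j$ and $R^{j+N-1}$ of class $k_j$ to $K$ and $R$. Since
$K=(x,0)+O(\|x\|^2)$ and $D_xq(x,0)=0$, the two components of $F\circ K$
increase by
\begin{gather*}
K_x^j+DP\,K_x^j+D_yp(x,0)K_y^j+O(\|x\|^{j+N}),\\
K_y^j+D_yq(x,0)K_y^j+O(\|x\|^{j+M}).
\end{gather*}
Since $DK=(\Id,0)^\top+O(\|x\|)$, the function $K\circ R$ increases by
\[
K^j+DK^j\,P+(R^{j+N-1},0)+o(\|x\|^{j+N-1}).
\]
Let $Q_y=D_yq(x,0)$ if $M\le N$, and $Q_y=0$ if $M>N$. Then
\eqref{induction} holds at step $j$ provided that
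\begin{gather}
-Q_yK_y^j=e_y\quad(M<N),\qquad\quad
DK_y^j\,P-Q_yK_y^j=e_y\quad(M\ge N),\label{eqy}\\
DK_x^j\,P-DP\,K_x^j+R^{j+N-1}=e_x+D_yp(x,0)K_y^j.\label{eqx}
\end{gather}

We first solve~\eqref{eqy}. If $M<N$, then $Q_y^{-1}$ has class $\omega$ by
H2, and so has $K_y^j=-Q_y^{-1}e_y$. If $M\ge N$, Theorem~\ref{coh} applies
with $Q=Q_y$, $\beta=\beta_q$ and $k=k_j$, because
$j+\beta_q\ge2+\beta_q>r_*\sigma$.

Next consider~\eqref{eqx}. If $j\le\ell_*-N+1$, we take the prescribed
$K_x^j$ and let the equation define $R^{j+N-1}$. If $M<N$ and $j$ is larger,
we do the same with $K_x^j=0$. If $M\ge N$ and $j>\ell_*-N+1$, we take
$R^{j+N-1}=0$ and use Theorem~\ref{coh} with $Q=DP$ and $B=-B_p$. To check
its hypothesis, note that Euler's identity gives
\[
(N+1)x=N(x+P(x))+(\Id-DP(x))x.
\]
Taking norms, $B_p\ge Na_p>0$. Thus $\beta=-B_p/a_p$, and
$j+\beta>r_*\sigma$ by the definition of $\ell_*$.

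Whenever a component of $K^j$ comes from Theorem~\ref{coh}, its equation
shows that its derivative along $P$ also has class $k_j$. This closes the
induction.

At $j=\ell-L+1$, \eqref{induction} implies~\eqref{approx}. If $M<N$, we
finally discard the terms of $R$ of degree greater than $\ell$, which
changes $K\circ R$ by $O(\|x\|^{\ell+1})$. Now $K$ and $R$ have the
form~\eqref{form}, and $K(\Vr)\subset U$ for small $\varrho$. The last
assertions of Theorem~\ref{main} follow from the classes of the terms, which
are defined on $\Gamma\supset V$. \qed

\subsection{Arbitrary order in case (3). Proof of Theorem~\ref{allorders}}

Let $k=r_*$ and $c=a_p(2+\beta_q-k\sigma)/2>0$. Write
$F_y=(\Id+Q_y(x))y+\tilde g(x,y)$, and define
\[
R_\phi(x)=F_x(x,\phi(x)),\qquad
T\phi=(\Id+Q_y)^{-1}\bigl[\phi\circ R_\phi-\tilde g(\cdot,\phi)\bigr].
\]
The graph of $\phi$ is invariant exactly when $T\phi=\phi$. Consider the
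convex set
\[
\mathcal K=\{\phi\in\CC^k(\Vr,\RR^m):
\|D^i\phi(x)\|\le\Lambda_i\|x\|^{2-i},\ 0\le i\le k\}.
\]
We show that $T\mathcal K\subset\mathcal K$ for suitable $\Lambda_i$, if
$\varrho$ is then taken small enough.

For fixed $\Lambda_i$, counting $y$ with degree two in the polynomials $F_x$
and $\tilde g$ gives, uniformly on $\mathcal K$,
\begin{equation}\label{small}
D^i(R_\phi-x-P)=O(\|x\|^{N+1-i}),\qquad
D^i\bigl(\tilde g(\cdot,\phi)-g(\cdot,0)\bigr)=O(\|x\|^{N+2-i}).
\end{equation}
Put $s=\|x\|^{N-1}$ and $\theta=\|R_\phi(x)\|/\|x\|$, so that
$-b_ps+o(s)\le\log\theta\le-a_ps+o(s)$. Since
$(\Id+Q_y)^{-1}=\Id-Q_y+O(s^2)$, we obtain, as in~\eqref{exponents},
\[
\|DR_\phi\|\le\theta^{\alpha}e^{o(s)},\qquad
\|(\Id+Q_y)^{-1}\|\le\theta^{\beta_q}e^{o(s)}.
\]
Hence, for small $\varrho$, the term
$(\Id+Q_y)^{-1}(D^i\phi)(R_\phi)[DR_\phi]^i$ of $D^iT\phi$ has norm at most
\[
\Lambda_i\|x\|^{2-i}\theta^{2+\beta_q-i\sigma}e^{o(s)}
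\le\Lambda_i\|x\|^{2-i}(1-cs).
\]
Every other term either comes from $\tilde g$, or contains a derivative of
$\phi$ of order less than $i$ together with a derivative of $(\Id+Q_y)^{-1}$
or of $DR_\phi$. Such a derivative gains a factor $s$, because both matrices
are $\Id$ plus terms of order $N-1$. By~\eqref{small}, for small $\varrho$
these terms add up to at most
\[
C\,(1+\Lambda_0+\dots+\Lambda_{i-1})\,s\,\|x\|^{2-i},
\]
with $C$ independent of the $\Lambda$'s. The successive choices
$\Lambda_i=C(1+\Lambda_0+\dots+\Lambda_{i-1})/c$ give
$T\mathcal K\subset\mathcal K$.

By Ascoli's theorem, the closure $\overline{\mathcal K}$ for locally uniform
convergence is compact. The map $T$ is defined and continuous on it. By the
Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact
convex set in a Hausdorff locally convex space has a fixed point. So
$T\phi_*=\phi_*$ for some $\phi_*\in\overline{\mathcal K}$. By Ascoli's
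theorem again, $\phi_*$ is a limit of elements of $\mathcal K$ in the
$\CC^{k-1}$ sense on compact sets.

It remains to gain the last derivative. Take a locally finite smooth
partition of unity $(\chi_\nu)$ on $\Vr$, with compact supports. Put
$\phi=\sum\chi_\nu\phi_\nu\in\CC^k$, where $\phi_\nu\in\mathcal K$ is
$\CC^{k-1}$-close to $\phi_*$ on the support of $\chi_\nu$. Since
$\sum D\chi_\nu=0$, we may replace $\phi_\nu$ by $\phi_\nu-\phi_*$ in all
terms of $D^i\phi$ where $\chi_\nu$ is differentiated. Close enough choices
therefore give
\[
\|\phi-\phi_*\|\le\|x\|^{\ell+1},\qquad \|\phi\|\le\Lambda_0\|x\|^2,\qquad
\|D^i\phi\|\le(\Lambda_i+1)\|x\|^{2-i}\quad(i\le k).
\]
Take $K=(x,\phi)$ and $R=R_\phi$, which satisfy the required bounds. The
$x$-component of $F\circ K-K\circ R$ vanishes. Its $y$-component is
\[
\bigl[F_y(\cdot,\phi)-F_y(\cdot,\phi_*)\bigr]+(\phi_*-\phi)\circ R_{\phi_*}
+\bigl[\phi\circ R_{\phi_*}-\phi\circ R_\phi\bigr]=O(\|x\|^{\ell+1}),
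\]
where the last bracket is estimated by the mean value theorem on
$\mathcal B(x)$. \qed

\section{Examples}\label{sec:examples}

The two examples below justify our two changes to the statement
in~\cite{BFM2}. They play no role in the proofs above.

\subsection{Example 1. On the restriction on the order in case (3)}
\label{ex1}

Let $n=3$, $m=1$, $N=M=5$ and
$F(x,y)=\bigl(x+P(x)+f(x),\ y+2x_1^4y+g(x)\bigr)$, with
\[
P=\begin{pmatrix}-x_1^5\\
-2x_1^4x_2+3x_1^2x_2x_3^2-2x_2^3x_3^2\\
2x_1^4x_3-3x_1^2x_3^3\end{pmatrix},\qquad
f=\begin{pmatrix}0\\x_1^6\\0\end{pmatrix},\qquad g=2x_1^2x_2^2x_3^2.
\]
In terms of $u=x_2/x_1$, $z=x_3/x_1$ and $\zeta=uz$, the flow of $P$
satisfies $\dot x_1=-x_1^5$ and
\begin{equation}\label{exflow}
\dot u=x_1^4u(-1+3z^2-2\zeta^2),\qquad
\dot z=3x_1^4z(1-z^2),\qquad
\dot\zeta=2x_1^4\zeta(1-\zeta^2).
\end{equation}
Let $V=\{x_1>0,\ |u|<2,\ |z|<11/10\}$.

\begin{claim}
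For a suitable norm and small $\varrho_0$, the map $F$ satisfies H1--H3 and
is in case~(3), with $r_*=1$. For $\ell\ge7$, there are no sums of
continuous homogeneous functions $K,R$ of the form~\eqref{form} which
satisfy~\eqref{approx} with $K\in\CC^1(V)$.
\end{claim}

The reason is that $K_y^2$ is not $\CC^2$ across the plane $x_2=0$, while a
resonance prevents $R^6$ from being tangent to this plane.

\begin{proof}
\emph{The hypotheses.} Take $\|x\|=\max\{|x_1|,\eps^2|x_2|,\eps|x_3|\}$ with
$\eps$ small. On $\Vro$, the norms of $x$, $P(x)$ and $x+P(x)$ are given by
their first components. So $a_p=b_p=1$ and $B_q=2$. In the coordinates
$(x_1,\eps^2x_2,\eps x_3)$, the off-diagonal entries of $DP$ are
$O(\eps x_1^4)$. The diagonal ones are $x_1^4$ times $-5$,
$-2+3z^2-6\zeta^2$ and $2-9z^2$, and the largest value of these factors on
$V$ is $2$. Hence $A_p=-2+O(\eps)$ and $\sigma=3+O(\eps)<4=2+\beta_q$. This
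gives H1, H2 and $r_*=1$.

The field $(\dot u,\dot z)$ points strictly inwards on each side of the
rectangle $|u|\le2$, $|z|\le11/10$. The map $x\mapsto x+P(x)$ sends $(u,z)$
to $(u,z)+(\dot u,\dot z)/(1-x_1^4)$. This point is inside the rectangle, at
distance at least a constant times $x_1^4$ from its boundary. Together with
$\|x+P(x)\|=x_1-x_1^5$, this gives H3.

\emph{Degree six.} Suppose that $K,R$ exist. The terms of $K$ are linear
combinations of functions $x\mapsto K(\lambda x)$, so they are $\CC^1$.
Write $\xi=K_x^2$, $h=K_y^2$, $v=K_y^3$ and $Y=R^6$. Expanding
\eqref{approx} along rays, we find in degree six
\[
Y=f+DP\,\xi-D\xi\,P,\qquad Dh\,P-2x_1^4h=2x_1^6\zeta^2.
\]
On the $x_1$-axis we have $P=-x_1^4x$. So $D\xi\,P=-2x_1^4\xi$ there, by
Euler's identity, while $(DP\,\xi)_2=-2x_1^4\xi_2$. Whatever $\xi$ is,
\begin{equation}\label{transversal}
Y_2=x_1^6\qquad\text{on the $x_1$-axis}.
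\end{equation}
By~\eqref{exflow}, the second equation has the solution
\[
h=x_1^2H(\zeta),\qquad H(\zeta)=\frac{\zeta^2\log|\zeta|}{1-\zeta^2},
\]
because $\zeta(1-\zeta^2)H'-2H=\zeta^2$. The singularities at $\zeta=\pm1$
are removable, $H'=2\zeta\log|\zeta|+O(\zeta)$ near $0$, and $H'$ is locally
H\"older with exponent $1/2$. There is no other solution. Indeed, if
$\tilde h$ is the difference of two of them, then $x_1^2\tilde h$ is
constant along orbits, and it tends to zero by Lemma~\ref{compact}.

\emph{Degree seven.} The H\"older continuity of $Dh$ gives, as
$\lambda\to0^+$,
\[
h(R(\lambda x))=\lambda^2h\bigl(x+\lambda^4P+\lambda^5Y+O(\lambda^6)\bigr)
=\lambda^2h+\lambda^6Dh\,P+\lambda^7Dh\,Y+O(\lambda^8).
\]
So the terms of degree seven in the $y$-component of~\eqref{approx} give
\[
Dv\,P-2x_1^4v+Dh\,Y=8x_1^3\xi_1h+Dg\,\xi.
\]
The right side is $\CC^1$, and $x_1^2(Dv\,P-2x_1^4v)$ is the derivative
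along the flow of the $\CC^1$ function $x_1^2v$. Therefore
\[
I(x)=\int_0^1(x_1^2\,Dh\,Y)(\varphi_t(x))\,dt
\]
is $\CC^1$ on $V$. Fix a small $z_0>0$, and consider the orbit of
$(1,s,z_0)$ for $0\le t\le1$, as $s\to0^+$. Along it, $u$ and $\zeta$ are
comparable to $s$. Also $x_1$, $z$ and, by~\eqref{transversal}, $Y_2$ are
bounded below by positive constants. Since
\[
Dh\,Y=2x_1zY_2\,\zeta\log\zeta+O(s),
\]
we get $I(1,s,z_0)/s\to-\infty$. But $I(1,0,z_0)=0$, so $I$ is not
differentiable, a contradiction.
\end{proof}

\subsection{Example 2. On hypothesis H2 when $M<N$}\label{ex2}

Let $n=2$, $m=1$, $N=3$, $M=2$ and $V=\{x_1^4<x_2<x_1\}$, with the maximum
norm. Let
\[
F(x,y)=\bigl(x_1-x_1^3,\ x_2+x_1^3-3x_1^2x_2,\ y+x_2y+x_1^3\bigr).
\]

\begin{claim}
For small $\varrho_0$, H1 and H3 hold and $D_yq(x,0)$ is invertible on
$\overline{\Vro}\setminus\{0\}$. However, the conclusion of
Theorem~\ref{main} fails for $\ell=3$.
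\end{claim}

\begin{proof}
For small $x\in V$, the point $\bar x=x+P(x)$ satisfies
$\bar x_1-\bar x_2\ge x_1^3$, $\bar x_2-\bar x_1^4\ge x_1^3/2$ and
$\|\bar x\|=x_1-x_1^3$. This gives H1 and H3. Moreover $D_yq(x,0)=x_2$ is
positive on $\overline{\Vro}\setminus\{0\}$. If $K$ is $\CC^1$ on $V$, the
terms of degree three in~\eqref{approx} force $K_y=K_y^2=-x_1^3/x_2$. This
function and its derivative are unbounded on every $\Vr$, so $DK$ has no
limit at the origin.
\end{proof}

\end{document}
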